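\documentclass{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{float}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathbf B}
\newcommand{\I}{\mathbf I}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ov}{\overline}

\begin{document}

\title[PBW bases]{PBW bases and toric degenerations for bi-Schubert algebras}
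\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bi-Schubert algebras $\U(w,w')=\U(w)\cap\U(w')^*$, where $\U(w)$
and $\U(w')$ are quantum Schubert cell algebras and $*$ is the anti-involution
fixing the Chevalley generators. Berenstein and Greenstein conjectured that
these algebras have Poincar\'e--Birkhoff--Witt bases. We show that, among the
finite Lie types, the conjecture holds in types $A_1$, $A_2$, $A_3$, and $B_2$,
and fails in every other type. In the classical types of large rank, it fails
for almost all pairs $(w,w')$.

We also prove a replacement for the conjecture, valid for every symmetrizable
Kac--Moody algebra. The leading exponents of the elements of $\U(w,w')$ are the
lattice points of a rational polyhedral cone. From this we deduce that
$\U(w,w')$ is finitely generated, Noetherian, and AS-Gorenstein. Its
Gelfand--Kirillov dimension is $\ell(w)+\ell(w')-\ell(w^{-1}\star w')$, where
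$\star$ is the Demazure product.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bases of ordered monomials are among the main tools for working with
noncommutative algebras. The model is the Poincar\'e--Birkhoff--Witt theorem:
\textit{the ordered monomials in a basis of a Lie algebra $\mathfrak g$ form a
basis of its enveloping algebra.} When $\mathfrak g$ is finite dimensional,
this reduces the Noetherian property, the growth, and much of the homological
algebra of the enveloping algebra to facts about polynomial rings. Lusztig
\cite{L} constructed such bases for quantized enveloping algebras of finite
type, and Kharchenko \cite{Kh} obtained them, with bounds on some of the
exponents, for a large class of Hopf algebras.

\subsection{Main topics}

This paper concerns the algebras obtained by intersecting a quantum Schubert
cell algebra with the mirror image of another one. Each of the two algebras
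being intersected has a PBW basis. We settle the conjecture of Berenstein and
Greenstein \cite{BG} that the intersection has one as well.

An intersection of finitely generated algebras need not be finitely generated.
Thus, in the absence of a PBW basis, the basic ring theoretic properties of
these intersections require a separate argument. We supply one by constructing
toric degenerations.

\subsection{Background on bi-Schubert algebras}

Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra with Weyl group $W$,
and let $\U^+$ be the positive part of its quantized enveloping algebra.
Lusztig \cite{L} and De Concini, Kac, and Procesi \cite{DKP} attached to each
$w\in W$ a subalgebra $\U(w)\subseteq\U^+$, the \textit{quantum Schubert cell
algebra}. It is generated by $\ell(w)$ root vectors, whose ordered monomials
form a basis. Kimura \cite{Ki1} proved that $\U(w)$ is also spanned by a subset
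of the upper global basis.

Let $*$ be the anti-involution of $\U^+$ fixing the Chevalley generators.
Berenstein and Greenstein introduced the \textit{bi-Schubert algebras}
\[
    \U(w,w'):=\U(w)\cap\U(w')^*,\qquad (w,w'\in W).
\]
They observed that these are again spanned by subsets of the upper global
basis and, on the evidence of examples, conjectured that they have PBW bases
\cite[Corollary 1.8 and Remark 1.9(a)]{BG}.

In finite type, the classical limit of $\U(w,w')$ is a ring of functions on a
maximal unipotent group that are invariant under one subgroup on the left and
another on the right. Leclerc \cite{Le} used such doubly invariant rings to
study cluster structures on open Richardson varieties, and Kashiwara, Kim, Oh,
and Park \cite{KKOP} categorified their quantum analogs.

\subsection*{Conventions and Notation}

We follow the normalizations of \cite{BG}. The base field is
$\KK=\mathbb Q(q^{1/2})$, and $\mathbb A=\ZZ[q^{\pm1/2}]$. We put
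$\NN=\ZZ_{\geq0}$. The simple roots are $\alpha_i$ ($i\in\I$), and $Q$ is the
root lattice. Unless we say otherwise, \textit{homogeneous} refers to the
$Q$-grading. Taking the height of the degree gives an $\NN$-grading. The set of
left descents of $w$ is
\[
    \D(w):=\{i\in\I:\ell(s_iw)<\ell(w)\}.
\]
The \textit{Demazure product} $\star$ is the associative product on $W$ for
which $s_i\star u$ is the longer of $u$ and $s_iu$.

\subsection{Main results}

We first make the PBW property precise.

\begin{definition}\label{def, PBW}
A graded subalgebra $A\subseteq\U^+$ is \textit{PBW} if there is a totally
ordered set $P$ of homogeneous elements of nonzero degree such that the
monomials
\[
    x_1^{n_1}\cdots x_r^{n_r},\qquad (r\geq0,\ x_1<\cdots<x_r\text{ in }P,\
    n_k\geq1),
\]
form a basis of $A$. It is \textit{weakly PBW} if this holds after imposing
bounds $n_k<h(x_k)$, for some function $h:P\to\{2,3,\dots\}\cup\{\infty\}$.
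\end{definition}

\begin{theorem}\label{main 1}
Let $\mathfrak g$ be a finite dimensional simple Lie algebra. Then $\U(w,w')$
is PBW for all $w,w'\in W$ if and only if $\mathfrak g$ has type $A_1$, $A_2$,
$A_3$, or $B_2$ ($=C_2$). If $\mathfrak g$ has none of these types and does not
have type $G_2$, then some $\U(w,w')$ is not even weakly PBW.
\end{theorem}

The counterexamples are not rare.

\begin{corollary}\label{main cor}
In types $A_n$, $B_n$, $C_n$, and $D_n$, the proportion of pairs
$(w,w')\in W\times W$ for which $\U(w,w')$ is weakly PBW is at most
$(1-120^{-2})^{\lfloor n/5\rfloor}$.
\end{corollary}

The next theorem says what is true in general. Recall that a connected
$\NN$-graded algebra $A$ is \textit{AS-Gorenstein} if, on both sides, it has
finite injective dimension $d$, and $\operatorname{Ext}^p_A(\KK,A)$ is zero for
$p\neq d$ and one dimensional for $p=d$.

\begin{theorem}\label{main 2}
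Let $\mathfrak g$ be any symmetrizable Kac--Moody algebra, let $w,w'\in W$, and
put $A=\U(w,w')$.
\begin{enumerate}
\item There is an $\NN$-filtration of $A$ whose associated graded algebra is a
cocycle twist of $\KK[S]$, where $S$ is the monoid of lattice points of a
rational polyhedral cone in $\mathbb R_{\geq0}^{\ell(w)}$.
\item The algebra $A$ is generated by finitely many elements of the upper
global basis, and a subset of the ordered monomials in these elements is a
basis of $A$.
\item The algebra $A$ is Noetherian and AS-Gorenstein, and its classical limit
is a Gorenstein unique factorization domain.
\item $\operatorname{GKdim}A=\ell(w)+\ell(w')-\ell(w^{-1}\star w')$.
\end{enumerate}
\end{theorem}

Thus the conjecture is false if all ordered monomials are required to form a
basis, as they do in $\U(w)$, and true if one may discard some of them. We do
not classify the individual pairs $(w,w')$ for which $\U(w,w')$ is PBW.

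\subsection{Outline and other results}

Section \ref{section, QSC} collects the facts we need about quantum Schubert
cells and the upper global basis, and defines leading exponents. In Section
\ref{section, monoid}, we show that the leading exponents of $\U(w,w')$ form
the zero set of a piecewise linear function. We also relate $(w,w')$ to a pair
with shorter first entry. Shortening Weyl group data by Lusztig symmetries,
until a condition on descents is met, is a technique used by Johnson and
Melikyan \cite{JM} for pairs of root vectors. Here it is applied to pairs of
cells.

Theorem \ref{main 2} is proved in Section \ref{section, ring}. The method of
degenerating by means of the upper global basis is due to Caldero \cite{Ca},
and was developed for quantum flag and Schubert varieties by Rigal and
Zadunaisky \cite{RZ2}. The same proof applies to the quantum doubly invariant
algebras of Kac--Moody type (Theorem \ref{Richardson}). For open Richardson
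varieties, the dimension count goes back to \cite{Le}. In general, the number
in part (4) is the dimension of a brick manifold \cite{Es}.

In Section \ref{section, covariants}, we identify the classical limit of
$\U(s_iw_0,s_iw_0)$ with an algebra of covariants of binary forms. Sections
\ref{section, small} and \ref{section, general} use this description to prove
the two directions of Theorem \ref{main 1}.

\section{Quantum Schubert cells}\label{section, QSC}

\subsection{Preliminaries}

Let $E_i$ ($i\in\I$) be the Chevalley generators of the domain $\U^+$, with
$\deg E_i=\alpha_i$. Let $T_i$ be the Lusztig symmetries, normalized as in
\cite[Section 2.2]{BG}. They satisfy $T_i(x)^*=T_i^{-1}(x^*)$, and $T_i$ sends
degree $\mu$ to degree $s_i\mu$.

Let $d_i$ be the operator denoted $\partial_i^{op}$ in \cite{BG}. It is
determined by $d_i(E_j)=\delta_{ij}$ and
\begin{equation}\label{Leibniz}
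    d_i(xy)=q^{-(\alpha_i,\deg y)/2}d_i(x)\,y+q^{(\alpha_i,\deg x)/2}x\,d_i(y)
\end{equation}
for homogeneous $x,y\in\U^+$. Its quantum divided powers are written
$d_i^{(n)}$. Put $\K_i:=\ker d_i$. By \cite[Section 38.1]{L},
\[
    \K_i=\U^+\cap T_i(\U^+),\qquad \U^+=\bigoplus_{n\geq0}E_i^n\K_i.
\]
In particular, $T_i$ restricts to an algebra isomorphism $\K_i^*\to\K_i$.

Let $\ii=(i_1,\dots,i_m)$ be a reduced word for $w$. The root vector
$X_k:=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$ lies in $\U^+$ and has degree
$\beta_k:=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. The algebra $\U(w)$ generated
by $X_1,\dots,X_m$ is independent of $\ii$, and the monomials
$X^c:=X_1^{c_1}\cdots X_m^{c_m}$, $c\in\NN^m$, form a basis of it
\cite{L,DKP,BG}. Choosing a reduced word that begins with $i$ gives
\begin{equation}\label{descent}
    \U(w)=\bigoplus_{n\geq0}E_i^n\,T_i(\U(s_iw)),\qquad
    \U(w)\cap\K_i=T_i(\U(s_iw)),\qquad(i\in\D(w)).
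\end{equation}
Applying this to $s_iw$ gives
\begin{equation}\label{ascent}
    \U(w)\subseteq\K_i^*,\qquad(i\notin\D(w)).
\end{equation}

For a nonzero homogeneous $x\in\U^+$, let $\varepsilon_i(x)$ be the largest $n$
with $d_i^n(x)\neq0$, and define
\[
    \rho_i(x):=T_i^{-1}\bigl(d_i^{(\varepsilon_i(x))}x\bigr)\in\U^+.
\]
Iterating (\ref{Leibniz}) gives
\begin{equation}\label{multiplicative}
    \varepsilon_i(xy)=\varepsilon_i(x)+\varepsilon_i(y),\qquad
    \rho_i(xy)\in q^{\ZZ/2}\rho_i(x)\rho_i(y).
\end{equation}

\subsection{The upper global basis}

Let $\B$ be the upper global basis of $\U^+$. We identify it with the crystal
$B(\infty)$, with Kashiwara operators $\te_i,\tf_i$ attached to the functions
$\varepsilon_i$ above. Put
$\varphi_i(b):=\varepsilon_i(b)-\langle\alpha_i^\vee,\deg b\rangle$ and
$\te_i^{\max}b:=\te_i^{\,\varepsilon_i(b)}b$. The basis $\B$ is stable under
$*$, and a star on a function or operator denotes its conjugate by $*$. We use
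the following known results.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item {\normalfont(\cite{Ka1}, \cite[Section 2]{BG})} The $\mathbb A$-span of
$\B$ is a subalgebra, stable under all $d_i^{(n)}$. For $b\in\B$, we have
$d_i^{(\varepsilon_i(b))}b=\te_i^{\max}b$.
\item {\normalfont(\cite{Sa,L2,Ki1}, \cite[Theorem 1.7]{BG})} The map
$T_i^{-1}$ sends $\B\cap\K_i$ onto $\B\cap\K_i^*$, and on this set
\[
    T_i^{-1}b=\tf_i^{\,\varphi_i^*(b)}(\te_i^*)^{\max}b.
\]
\item {\normalfont(\cite{Ki1}, \cite[Corollary 1.3]{BG})} The set
$\B\cap\U(w)$ is a basis of $\U(w)$.
\end{enumerate}
\end{theorem}

Since $b$ is determined by $\varepsilon_i(b)$ and $\te_i^{\max}b$, part (1)
implies that $\K_i$ is spanned by $\B\cap\K_i$. Parts (1) and (2) give
$\rho_i(\B)\subseteq\B$ and
\begin{equation}\label{recover}
    b=\tf_i^{\,\varepsilon_i(b)}T_i(\rho_i(b)),\qquad(b\in\B).
\end{equation}

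We also need Kashiwara's embedding theorem \cite[Theorem 2.2.1]{Ka2}. With the
tensor product rule written out, it reads as follows.

\begin{theorem}\label{embedding}
Let $b=(\tf_i^*)^ab_0$, where $\varepsilon_i^*(b_0)=0$, and let $j\in\I$ and
$n\in\NN$. Then
\[
    \varepsilon_j(b)=
    \begin{cases}
        \varepsilon_j(b_0),&(j\neq i),\\
        \max\bigl(\varepsilon_i(b_0),\,a+\langle\alpha_i^\vee,\deg
        b_0\rangle\bigr),&(j=i).
    \end{cases}
\]
Moreover, $\tf_j^{\,n}b=(\tf_i^*)^{a+n-r}\tf_j^{\,r}b_0$ and
$\varepsilon_i^*(\tf_j^{\,r}b_0)=0$, where
\[
    r=\begin{cases}
        n,&(j\neq i),\\
        \min\bigl(n,\max(0,\varphi_i(b_0)-a)\bigr),&(j=i).
    \end{cases}
\]
\end{theorem}

\subsection{Leading exponents}

For a reduced word $\ii=(i_1,\dots,i_m)$ and a nonzero homogeneous
$x\in\U^+$, define
\[
    \nu_\ii(x):=\bigl(\varepsilon_{i_k}(\rho_{i_{k-1}}\cdots\rho_{i_1}x)
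    \bigr)_{1\leq k\leq m}\in\NN^m,\qquad
    \rho_\ii(x):=\rho_{i_m}\cdots\rho_{i_1}x.
\]
We write $\ii^-$ and $c^-$ for the result of deleting the first entry of $\ii$
and of $c\in\NN^m$. We order $\NN^m$ lexicographically, and denote its unit
vectors by $e_1,\dots,e_m$. The following is the usual Lusztig parametrization
(see \cite{Ki1}), in the form we need.

\begin{proposition}\label{leading}
Let $\ii$ be a reduced word for $w$.
\begin{enumerate}
\item The map $\nu_\ii$ is a bijection $\B\cap\U(w)\to\NN^m$. Its inverse
$b_\ii$ satisfies
\[
    b_\ii(c)=\tf_{i_1}^{\,c_1}T_{i_1}\bigl(b_{\ii^-}(c^-)\bigr).
\]
In particular, $b_\ii(e_k)=X_k$.
\item An element $b\in\B$ lies in $\U(w)$ if and only if $\rho_\ii(b)=1$.
\item For $c,c'\in\NN^m$,
\[
    b_\ii(c)\,b_\ii(c')\in q^{\ZZ/2}\,b_\ii(c+c')+\sum_{c''<c+c'}\mathbb A\,
    b_\ii(c'').
\]
In particular, $X^c\in q^{\ZZ/2}b_\ii(c)+\sum_{c''<c}\mathbb A\,b_\ii(c'')$.
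\end{enumerate}
\end{proposition}

\begin{proof}
Let $x\in\U(w)$ be nonzero and homogeneous. By (\ref{descent}),
$\rho_{i_1}(x)\in\U(s_{i_1}w)$. By induction, $\rho_\ii(x)$ is a scalar and
$\deg x=\sum_k\nu_\ii(x)_k\beta_k$. In particular, $\rho_\ii(b)=1$ for
$b\in\B\cap\U(w)$.

By (\ref{recover}), $\nu_\ii$ is injective on $\{b\in\B:\rho_\ii(b)=1\}$. The
number of $c\in\NN^m$ with $\sum c_k\beta_k=\mu$ equals $\dim\U(w)_\mu$. Hence,
by Theorem \ref{known}(3), $\nu_\ii$ already maps the subset $\B\cap\U(w)$ onto
$\NN^m$. This proves (2), and (1) follows from (\ref{recover}).

Now write $x=\sum_c\lambda_cb_\ii(c)$, and let $n$ be the largest value of
$c_1$ with $\lambda_c\neq0$. By Theorem \ref{known}(1),
$\varepsilon_{i_1}(x)=n$ and
$\rho_{i_1}(x)=\sum_{c_1=n}\lambda_cb_{\ii^-}(c^-)$. By induction, $\nu_\ii(x)$
is the largest $c$ with $\lambda_c\neq0$, and $\rho_\ii(x)$ is the
corresponding coefficient. Part (3) now follows from (\ref{multiplicative}).
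\end{proof}

\subsection{The classical limit}

Let $R$ be the $\CC$-algebra obtained from the $\mathbb A$-span of $\B$ by
setting $q^{1/2}=1$. It is the graded dual of the enveloping algebra of
$\mathfrak n^+$, that is, the coordinate ring $\CC[N]$ of the corresponding
(pro-)unipotent group (see \cite{Ki1} and \cite[Section 2.4]{BG}). The
operators $d_i$ and $d_i^*$ become the derivations given by translation, on the
two sides, by the root subgroup $N_i$ of $\alpha_i$. If $V\subseteq\U^+$ is
spanned by a subset of $\B$, its \textit{classical limit} $\ov V$ is the span
of the image of that subset in $R$. Thus $V$ and $\ov V$ have the same graded
dimension, and $\ov{V\cap V'}=\ov V\cap\ov{V'}$.

A subring $P$ of a domain is \textit{factorially closed} if $0\neq fg\in P$
implies $f,g\in P$.

\begin{lemma}\label{closed}
The ring $\ov{\U(w)}$ is a polynomial ring in the images of $X_1,\dots,X_m$.
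The rings $\ov{\K_i}$, $\ov{\U(w)}$, and $\ov{\U(w,w')}$ are factorially closed
in $R$.
\end{lemma}

\begin{proof}
The first statement follows from Proposition \ref{leading}(3). On $R$, the
operator $d_i$ is a locally nilpotent derivation with $d_i(E_i)=1$. By Theorem
\ref{known}(1), its kernel is $\ov{\K_i}$. Hence $R=\ov{\K_i}[E_i]$ is a
polynomial ring over $\ov{\K_i}$, and $\ov{\K_i}$ is factorially closed. By
Theorem \ref{known}(2), $T_i$ induces a ring isomorphism
$\ov{\K_i^*}\to\ov{\K_i}$.

For $\ov{\U(w)}$, we induct on $\ell(w)$, the case $w=1$ being clear. Let
$i\in\D(w)$ and $P:=T_i(\ov{\U(s_iw)})$. By induction, $P$ is factorially
closed in $\ov{\K_i}$. By the first statement, $\ov{\U(w)}=P[E_i]$. Suppose
$f,g\in\ov{\K_i}[E_i]$ and $0\neq fg\in P[E_i]$. For all but finitely many
integers $n$, we have $0\neq f(n)g(n)\in P$, so $f(n),g(n)\in P$. Lagrange
interpolation gives $f,g\in P[E_i]$.

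Finally, $*$ induces an automorphism of $R$, and an intersection of factorially
closed subrings is factorially closed.
\end{proof}

\section{The monoid \texorpdfstring{$S(\ii,w')$}{S(i,w')}}
\label{section, monoid}

Let $\ii$ be a reduced word for $w$, of length $m$. Define
\[
    S(\ii,w'):=\{c\in\NN^m:b_\ii(c)\in\U(w')^*\}.
\]
By Theorem \ref{known}(3), the elements $b_\ii(c)$ with $c\in S(\ii,w')$ form a
basis of $\U(w,w')$. By Proposition \ref{leading}(3), $S(\ii,w')$ is a
submonoid of $\NN^m$.

\subsection{Tropical families}

In finite type, different Lusztig parametrizations are related by piecewise
linear maps. In general there is no longest element through which to compare
them, and we use Theorem \ref{embedding} instead. The piecewise linear form of
the Kashiwara operators in that theorem also underlies \cite{NZ}.

\begin{definition}
A function $\NN^m\to\ZZ$ is \textit{tropical} if it is built from
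$\ZZ$-linear forms by finitely many sums, differences, and maxima. A
\textit{tropical family} is a map $b:\NN^m\to\B$ of the form
\[
    b(c)=\tf_{j_1}^{\,n_1(c)}\cdots\tf_{j_r}^{\,n_r(c)}1,
\]
where the word $(j_1,\dots,j_r)$ is fixed and the $n_k$ are nonnegative
tropical functions.
\end{definition}

The coordinates of the degree of a tropical family are tropical functions.

\begin{lemma}\label{tropical}
Let $b$ be a tropical family and $i\in\I$. Then $\varepsilon_i\circ b$ is a
tropical function, and $b^*$, $\te_i^{\max}b$, and $\rho_i\circ b$ are tropical
families. If $b$ takes values in $\K_i^*$, then $T_i\circ b$ is a tropical
family.
\end{lemma}

\begin{proof}
Given a map $b:\NN^m\to\B$ and a word $(p_1,\dots,p_M)$, put
\[
    b_0:=b,\qquad a_k:=\varepsilon^*_{p_k}\circ b_{k-1},\qquad
    b_k:=(\te_{p_k}^*)^{\max}b_{k-1}.
\]
Say that $b$ is \textit{adapted} to this word if all $a_k$ are tropical and
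$b_M$ is identically $1$. In that case, every $\varepsilon_j\circ b_k$ and
$\varphi_j\circ b_k$ is tropical, by Theorem \ref{embedding} and descending
induction on $k$.

We claim that if $b$ is adapted to $(p_1,\dots,p_M)$ and $n$ is a nonnegative
tropical function, then $\tf_j^{\,n}b$ is adapted to $(p_1,\dots,p_M,j)$. For
$M=0$, this holds because $\tf_j^{\,n}1=(\tf_j^*)^n1$. For $M>0$, Theorem
\ref{embedding} gives
\[
    \varepsilon_{p_1}^*(\tf_j^{\,n}b)=a_1+n-r,\qquad
    (\te_{p_1}^*)^{\max}\tf_j^{\,n}b=\tf_j^{\,r}b_1,
\]
where $r$ is nonnegative and tropical. Since $b_1$ is adapted to
$(p_2,\dots,p_M)$, the claim follows by induction.

The constant map $1$ is adapted to the word $(i)$. By the claim, every tropical
family $b$ is adapted to a word with $p_1=i$. Then
\[
    b^*=\tf_{p_1}^{\,a_1}\cdots\tf_{p_M}^{\,a_M}1,\qquad
    \varepsilon_i\circ b^*=a_1,\qquad
    \te_i^{\max}(b^*)=\tf_{p_2}^{\,a_2}\cdots\tf_{p_M}^{\,a_M}1.
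\]
Thus $b^*$ is a tropical family. Applying the same formulas to $b^*$ in place
of $b$ proves the statements about $\varepsilon_i\circ b$ and $\te_i^{\max}b$.
Their starred versions follow. By Theorem \ref{known}(2), $T_i^{-1}$ therefore
takes tropical families with values in $\K_i$ to tropical families. It remains
to note that $\rho_i=T_i^{-1}\te_i^{\max}$ on $\B$, and that
$T_i(x)=T_i^{-1}(x^*)^*$.
\end{proof}

\begin{proposition}\label{zero set}
The map $b_\ii$ is a tropical family, and $S(\ii,w')$ is the zero set of a
tropical function on $\NN^m$.
\end{proposition}

\begin{proof}
The first statement follows by induction on $m$ from Proposition
\ref{leading}(1), (\ref{ascent}), and Lemma \ref{tropical}. Let $\jj$ be a
reduced word for $w'$. By Lemma \ref{tropical}, the height of
$\deg\rho_\jj(b_\ii(c)^*)$ is a tropical function of $c$. By Proposition
\ref{leading}(2), it vanishes exactly on $S(\ii,w')$.
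\end{proof}

\subsection{Reductions}

There are two ways to shorten $w$, according to whether a left descent of $w$
is also a left descent of $w'$.

\begin{proposition}\label{reduction}
Let $\ii$ be a reduced word for $w$ with first letter $i$.
\begin{enumerate}
\item If $i\notin\D(w')$, then $T_i^{-1}$ restricts to an isomorphism
$\U(w,w')\to\U(s_iw,s_iw')$, and $S(\ii,w')=\{0\}\times S(\ii^-,s_iw')$.
\item If $i\in\D(w')$, then $e_1\in S(\ii,w')$, and $c\mapsto c^-$ maps
$S(\ii,w')$ onto $S(\ii^-,w')$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove (1). By (\ref{ascent}), $\U(w')^*\subseteq\K_i$. Hence, by
(\ref{descent}),
\[
    T_i^{-1}(\U(w,w'))=\U(s_iw)\cap T_i^{-1}(\U(w')^*).
\]
Applying (\ref{descent}) to $s_iw'$ gives
\[
    T_i^{-1}(\U(w')^*)=T_i(\U(w'))^*=\U(s_iw')^*\cap\K_i^*.
\]
Since $\U(s_iw)\subseteq\K_i^*$, we obtain $T_i^{-1}(\U(w,w'))=\U(s_iw,s_iw')$.
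The statement about monoids follows from Proposition \ref{leading}(1).

Next we prove (2). We have $b_\ii(e_1)=E_i\in\U(w')^*$. Proposition
\ref{leading}(2), applied to a reduced word for $w'$ that begins with $i$,
shows that for all $b\in\B$,
\begin{equation}\label{string}
    b\in\U(w')^*\iff(\te_i^*)^{\max}b\in\U(w')^*.
\end{equation}
Fix $c'\in\NN^{m-1}$, and put $b:=T_i(b_{\ii^-}(c'))$. Then
$\varepsilon_i(b)=0$ and $b_\ii(n,c')=\tf_i^{\,n}b$. Write $b=(\tf_i^*)^ab_0$
with $\varepsilon_i^*(b_0)=0$, and let
$p:=-\langle\alpha_i^\vee,\deg b_0\rangle$. Theorem \ref{embedding} gives
$\varepsilon_i(b_0)=0$ and $a\leq p$. Thus $\varphi_i(b_0)=p$ and
$\varphi_i^*(b)=p-a$. For $n\geq p-a$, Theorems \ref{embedding} and
\ref{known}(2) now give
\[
    (\te_i^*)^{\max}\tf_i^{\,n}b=\tf_i^{\,p-a}b_0=T_i^{-1}b=b_{\ii^-}(c').
\]
(For this description of Saito's reflection, compare \cite{BGK}.) By
(\ref{string}), for all large $n$,
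\[
    (n,c')\in S(\ii,w')\iff c'\in S(\ii^-,w').
\]
Since $S(\ii,w')$ is stable under adding $e_1$, this proves (2).
\end{proof}

\begin{corollary}\label{rank}
Put $u_0:=w'$ and $u_k:=s_{i_k}\star u_{k-1}$. The group generated by
$S(\ii,w')$ has basis $\{e_k:u_k=u_{k-1}\}$. Its rank is
$\ell(w)+\ell(w')-\ell(w^{-1}\star w')$.
\end{corollary}

\begin{proof}
By Proposition \ref{reduction}, this group is $\ZZ\times\ZZ S(\ii^-,u_1)$ if
$u_1=u_0$, and $\{0\}\times\ZZ S(\ii^-,u_1)$ otherwise. The first statement
follows by induction. Since $u_m=w^{-1}\star w'$, there are exactly
$\ell(w^{-1}\star w')-\ell(w')$ indices $k$ with $u_k\neq u_{k-1}$.
\end{proof}

\begin{example}
Suppose $W$ is infinite dihedral. For $k\geq2$, the only left descent of
$u_{k-1}$ is $i_{k-1}$, so $u_k\neq u_{k-1}$. Thus every bi-Schubert algebra is
$\KK$ or $\KK[E_i]$, and is PBW. In particular, the finite type hypothesis in
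Theorem \ref{main 1} is needed.
\end{example}

\section{Toric degenerations}\label{section, ring}

\subsection{Proof of Theorem \ref{main 2}}

We prove a slightly more general statement.

\begin{proposition}\label{degeneration}
Let $S\subseteq\NN^m$ be the zero set of a tropical function. Suppose the
elements $b_\ii(c)$, $c\in S$, span a subalgebra $A$ of $\U(w)$, and that
$\ov A$ is factorially closed in $R$. Then parts (1)--(3) of Theorem
\ref{main 2} hold for $A$ and $S$, and $\operatorname{GKdim}A$ is the rank of
$\ZZ S$.
\end{proposition}

\begin{proof}
By Proposition \ref{leading}(3), $S$ is a monoid. A tropical function extends
to a function on $\mathbb R^m$ that is given by an integral linear form on each
cone of a finite rational fan. Hence $S$ is the set of lattice points of a
finite union of rational polyhedral cones. By Gordan's lemma, $S$ is a finite
union of finitely generated monoids, so it is finitely generated. Moreover, if
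$c\in\ZZ^m$ has a positive multiple in $S$, then $c\in S$. Therefore $S$ is the
set of lattice points of the rational polyhedral cone that it spans.

Let $c^{(1)},\dots,c^{(r)}$ generate $S$, and put $y_k:=b_\ii(c^{(k)})$. For
each $c\in S$, choose one expression $c=\sum n_kc^{(k)}$. By Proposition
\ref{leading}(3), the monomial $y_1^{n_1}\cdots y_r^{n_r}$ has leading term a
nonzero multiple of $b_\ii(c)$. The homogeneous components of $A$ are finite
dimensional, so these monomials form a basis of $A$. This proves (2). The
Hilbert series of $A$ is that of $\KK[S]$, with $e_k$ given the height of
$\beta_k$. Since $A$ is finitely generated and graded, its Gelfand--Kirillov
dimension is the rank of $\ZZ S$.

Next, expand the finitely many elements $X_lX_k$ ($k<l$) and $y_k$ in the basis
$\{X^c\}$. By Proposition \ref{leading}(3), their lexicographically largest
exponents are $e_k+e_l$ and $c^{(k)}$, respectively. Give $X_k$ the weight
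$M^{m-k}$, with $M$ so large that, in each of these expansions, the
lexicographically largest monomial is the unique one of largest weight.
Filter $\U(w)$ by the weights of the monomials $X^c$. By induction on the
weight, any word in the $X_k$ equals a nonzero multiple of the corresponding
ordered monomial plus ordered monomials of smaller weight. Thus we have an
algebra filtration by graded subspaces, and $\operatorname{gr}\U(w)$ is a
quantum affine space on $X_1,\dots,X_m$.

For the induced filtration, $\operatorname{gr}A$ contains each $X^{c^{(k)}}$,
and hence $X^c$ for all $c\in S$. Comparing graded dimensions gives
\[
    \operatorname{gr}A=\bigoplus_{c\in S}\KK X^c.
\]
This proves (1). The algebra $\operatorname{gr}A$ is a quotient of a quantum
affine space in $r$ variables. So it is Noetherian, and therefore so is $A$.

We turn to the Gorenstein property. The ring $\ov A$ is factorially closed in
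the polynomial ring $\ov{\U(w)}$, so it is a unique factorization domain. By
Proposition \ref{leading}(3), its initial algebra for the lexicographic order
is $\CC[S]$. This is Cohen--Macaulay by Hochster's theorem \cite[Theorem
6.3.5]{BH}. A subalgebra with a finitely generated Cohen--Macaulay initial
algebra is finitely generated and Cohen--Macaulay \cite{CHV}. A finitely
generated Cohen--Macaulay unique factorization domain is Gorenstein, by
Murthy's theorem \cite[Corollary 3.3.19]{BH}. Hence $\ov A$ is Gorenstein.

By Stanley's theorem \cite[Corollary 4.4.6]{BH}, a positively graded
Cohen--Macaulay domain is Gorenstein if and only if its Hilbert series
satisfies $H(t^{-1})=\pm t^aH(t)$ for some $a$. Since $\KK[S]$ and $\ov A$ have
the same Hilbert series, $\KK[S]$ is Gorenstein. Cocycle twists of $\KK[S]$ are
then AS-Gorenstein \cite{RZ1}. So $\operatorname{gr}A$ is AS-Gorenstein, say of
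injective dimension $d$.

For a positive filtration with Noetherian associated graded algebra, the
injective dimension of $A$ is at most that of $\operatorname{gr}A$, and
$\operatorname{gr}\operatorname{Ext}^p_A(\KK,A)$ is a subquotient of
$\operatorname{Ext}^p_{\operatorname{gr}A}(\KK,\operatorname{gr}A)$
\cite{Bj}. Thus, on both sides, $\operatorname{Ext}^p_A(\KK,A)$ vanishes for
$p\neq d$ and has dimension at most one for $p=d$. These groups cannot all
vanish, because $\operatorname{RHom}_A(-,A)$ is a duality when $A$ is
Noetherian of finite injective dimension on both sides. Hence $A$ is
AS-Gorenstein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
By Lemma \ref{closed} and Proposition \ref{zero set}, Proposition
\ref{degeneration} applies with $S=S(\ii,w')$. Part (4) follows from Corollary
\ref{rank}.
\end{proof}

\subsection{Doubly invariant algebras}

For $v\leq w$, the algebras in the next theorem are, up to conventions, the
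ones categorified in \cite{KKOP}.

\begin{theorem}\label{Richardson}
For all $v,w\in W$, parts (1)--(3) of Theorem \ref{main 2} hold for
$A=\U(w)\cap T_v(\U^+)$.
\end{theorem}

\begin{proof}
Let $\jj=(j_1,\dots,j_r)$ be a reduced word for $v$, and put
$V_\jj:=\bigcap_{k=0}^rT_{j_1}\cdots T_{j_k}(\U^+)$. By \cite{Ki2},
$V_\jj=\U^+\cap T_v(\U^+)$, so $A=\U(w)\cap V_\jj$. From the definition,
$V_\jj=T_{j_1}(\K_{j_1}^*\cap V_{\jj^-})$. By induction, Theorem \ref{known}(2)
shows that $V_\jj$ is spanned by $\{b\in\B:\nu_\jj(b)=0\}$, and Lemma
\ref{closed} shows that $\ov{V_\jj}$ is factorially closed. The sum of the
entries of $\nu_\jj(b_\ii(c))$ is a tropical function of $c$, by Lemma
\ref{tropical} and Proposition \ref{zero set}. Hence Proposition
\ref{degeneration} applies.
\end{proof}

\section{Covariants of binary forms}\label{section, covariants}

From now on, $\mathfrak g$ is finite dimensional, and $w_0$ is the longest
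element of $W$. We have $\U(w_0)=\U^+$, so (\ref{descent}) gives
$\U(s_iw_0)=\K_i^*$. Therefore
\[
    Z_i:=\U(s_iw_0,s_iw_0)=\K_i\cap\K_i^*.
\]
Let $\mathfrak m_i$ be the sum of the root spaces $\mathfrak g_\beta$ with
$\beta>0$ and $\beta\neq\alpha_i$. It is a module over the group $SL_2$
attached to $\alpha_i$. We grade $\CC[\mathfrak m_i]$ by giving the coordinate
on $\mathfrak g_\beta$ the degree $\beta$.

\begin{proposition}\label{covariants}
There is an isomorphism of $Q$-graded algebras
$\ov{Z_i}\cong\CC[\mathfrak m_i]^{N_i}$.
\end{proposition}

\begin{proof}
The ring $\ov{Z_i}$ is the common kernel of $d_i$ and $d_i^*$ on $\CC[N]$. So
it consists of the functions invariant under left and right translation by
$N_i$. Since $N=N_i\ltimes\exp(\mathfrak m_i)$, restriction identifies these
with the functions on $\exp(\mathfrak m_i)$ that are invariant under
conjugation by $N_i$. The exponential map is an isomorphism of varieties,
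equivariant for $N_i$ and for the maximal torus.
\end{proof}

Let $V_n$ be the irreducible $SL_2$-module of dimension $n+1$. The summands of
$\mathfrak m_i$ correspond to the $\alpha_i$-strings of positive roots other
than $\alpha_i$. Table \ref{table} lists the cases we need.

\begin{table}[H]
\caption{The modules $\mathfrak m_i$ (data)}\label{table}
\begin{tabular}{ccl|ccl}
\toprule
Lie type&$\alpha_i$&$\mathfrak m_i$&Lie type&$\alpha_i$&$\mathfrak m_i$\\
\midrule
$A_1$&any&$0$&$A_4$&any&$V_1^{3}\oplus V_0^{3}$\\
$A_2$&any&$V_1$&$D_4$&any&$V_1^{4}\oplus V_0^{3}$\\
$A_3$&any&$V_1^{2}\oplus V_0$&$B_3$&long&$V_1^{3}\oplus V_0^{2}$\\
$B_2$&long&$V_1\oplus V_0$&$C_3$&short&$V_2\oplus V_1^{2}\oplus V_0$\\
$B_2$&short&$V_2$&$G_2$&short&$V_3\oplus V_0$\\
\bottomrule
\end{tabular}
\end{table}

We recall some classical facts about covariants \cite{GY}. Below, $\gamma$ and
$\gamma'$ denote the lowest roots of the strings involved. Each summand $V_0$
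contributes one further polynomial variable, whose degree is its root.
\begin{itemize}
\item $\CC[V_1]^{N_i}$ is a polynomial ring on one generator, of degree
$\gamma$.
\item $\CC[V_2]^{N_i}$ is a polynomial ring on generators of degrees $\gamma$
and $2\gamma+2\alpha_i$.
\item $\CC[V_1^2]^{N_i}$ is a polynomial ring on generators of degrees
$\gamma$, $\gamma'$, and $\gamma+\gamma'+\alpha_i$.
\item $\CC[V_3]^{N_i}$ has generators of degrees $\gamma$,
$2\gamma+2\alpha_i$, $3\gamma+3\alpha_i$, and $4\gamma+6\alpha_i$, subject to
one relation, of degree $6\gamma+6\alpha_i$.
\end{itemize}

\section{PBW bases: The small rank cases}\label{section, small}

\begin{lemma}\label{lift}
If $\ov{\U(w,w')}$ is a polynomial ring on homogeneous generators, then
$\U(w,w')$ is PBW.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the augmentation ideal of $\ov{\U(w,w')}$. Choose elements
of $\B\cap\U(w,w')$ whose images form a basis of $\mathfrak a/\mathfrak a^2$.
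Their images freely generate the graded polynomial ring $\ov{\U(w,w')}$. In
each degree, the matrix expressing their ordered monomials in terms of $\B$ has
entries in $\mathbb A$ and is invertible at $q^{1/2}=1$. Hence it is invertible
over $\KK$.
\end{proof}

\begin{theorem}\label{small}
In types $A_1$, $A_2$, $A_3$, and $B_2$, every bi-Schubert algebra is PBW.
\end{theorem}

\begin{proof}
The isomorphisms of Proposition \ref{reduction}(1) preserve the PBW property
and shorten $w$. So we may assume $\D(w)\subseteq\D(w')$. If $w'=w_0$, then
$\U(w,w')=\U(w)$, which is PBW. Otherwise, choose $i\notin\D(w')$. Then
$i\notin\D(w)$ as well, and (\ref{ascent}) gives $A:=\U(w,w')\subseteq Z_i$.

By Section \ref{section, covariants}, $\ov{Z_i}$ is a polynomial ring. The
subring $\ov A$ is graded and, by Lemma \ref{closed}, factorially closed. So it
is generated by the irreducible homogeneous elements of $\ov{Z_i}$ that it
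contains. We show in each case that $\ov A$ is a polynomial ring on homogeneous
generators, which suffices by Lemma \ref{lift}.

\smallskip
\noindent(Types $A_1$, $A_2$, and $B_2$) Here $\ov{Z_i}$ has at most two
generators, and their degrees are linearly independent. Indeed, in type $B_2$
with $\I=\{i,j\}$, they are $\alpha_j$ and $\alpha_i+2\alpha_j$ if $\alpha_i$
is long, and $\alpha_j$ and $2\alpha_i+2\alpha_j$ if $\alpha_i$ is short. Every
homogeneous element is therefore a multiple of a monomial, and $\ov A$ is
generated by a subset of the variables.

\smallskip
\noindent(Type $A_3$, $i=2$) We have $\ov{Z_i}=\CC[x,y,z,z']$, where
$\deg x=\alpha_1$, $\deg y=\alpha_3$, and
$\deg z=\deg z'=\alpha_1+\alpha_2+\alpha_3$. A homogeneous element is a
monomial in $x$ and $y$ times a binary form in $z$ and $z'$. The latter is a
product of linear forms. Hence $\ov A$ is freely generated by a subset of
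$\{x,y\}$ together with a basis of a subspace of $\CC z+\CC z'$.

\smallskip
\noindent(Type $A_3$, $i=1$ or $3$) By symmetry, take $i=3$. We have
$\ov{Z_i}=\CC[x,y,z,p]$, with generators of degrees $\alpha_1$, $\alpha_2$,
$\alpha_1+\alpha_2$, and $\alpha_1+2\alpha_2+\alpha_3$. A homogeneous element
is a monomial in $x,y,p$ times a binary form in $xy$ and $z$. So, up to
scalars, the irreducible homogeneous elements are $x$, $y$, $p$, and
$z-\lambda xy$ for $\lambda\in\CC$. If $\ov A$ contains $z-\lambda xy$ for at
most one $\lambda$, then the irreducible homogeneous elements it contains are
algebraically independent. Otherwise, $\ov A$ contains $z$ and $xy$, and hence
$x$ and $y$. It is then $\CC[x,y,z]$ or $\CC[x,y,z,p]$.
\end{proof}

\section{PBW bases: The general cases}\label{section, general}

\subsection{Types \texorpdfstring{$A_4$, $B_3$, $C_3$, and $D_4$}{A4, B3, C3,
and D4}}

By Table \ref{table}, the next theorem applies in each of these four types.

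\begin{theorem}\label{obstruction}
If $\mathfrak m_i$ has $V_1^3$ or $V_1^2\oplus V_2$ as a direct summand, then
$Z_i$ is not weakly PBW.
\end{theorem}

\begin{proof}
Define the \textit{order} of an element of degree $\mu$ to be
$-\langle\alpha_i^\vee,\mu\rangle$. Let $C_n$ be the part of order $n$ of
$\CC[\mathfrak m_i]^{N_i}$, and let $H_n(t)$ be its Hilbert series with respect
to height. The nonzero elements of $C_n$ are the highest weight vectors of
weight $n$. Thus $C_n=0$ for $n<0$, and $C_0=\CC[\mathfrak m_i]^{SL_2}$.
Moreover, $C_1$ is the finitely generated $C_0$-module of equivariant
polynomial maps $\mathfrak m_i\to V_1=\CC^2$. Taking determinants gives a
$C_0$-bilinear map $\det:C_1\times C_1\to C_0$.

Let $\pi_1$ and $\pi_2$ be the projections onto two summands $V_1$. Let $\pi_3$
be the projection onto a third summand $V_1$, if there is one. Otherwise, let
$\pi$ be the projection onto $V_2=\mathfrak{sl}_2$, and put
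$\pi_3(u):=\pi(u)\pi_1(u)$. The polynomial $\det(\pi_1,\pi_2)$ is irreducible,
while $\det(\pi_1,\pi_3)$ is nonzero and does not involve the coordinates of
$\pi_2$. Hence
\begin{equation}\label{coprime}
    \det(\pi_1,\pi_2)\text{ and }\det(\pi_1,\pi_3)\text{ are coprime.}
\end{equation}
By Cramer's rule, $C_1$ has rank two over $C_0$.

Suppose $Z_i$ is weakly PBW, with generating set $P$. By Proposition
\ref{covariants}, all elements of $P$ have nonnegative order. A basis monomial
has order zero if and only if all its factors do. It has order one if and only
if it is obtained from such a monomial by inserting one element of $P$ of order
one. Therefore $H_1(t)/H_0(t)$ is a power series with coefficients in $\NN$.
Its limit as $t\to1^-$ is the rank of $C_1$. So
\[
    H_1(t)=(t^a+t^b)H_0(t)\qquad\text{for some }a\leq b.
\]
Choose a nonzero $x\in C_1$ of height $a$, and $y\in C_1\setminus C_0x$ of
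height $b$.

We claim that $x$ and $y$ are linearly independent over $C_0$. If not, then
$fx=gy$ for some nonzero $f,g\in C_0$, homogeneous with respect to height.
Every factor of an $SL_2$-invariant polynomial is invariant, so we may assume
$f$ and $g$ are coprime in $\CC[\mathfrak m_i]$. Then $g$ divides $x$, and
$x/g\in C_1$. Since $a$ is the least height occurring in $C_1$, $g$ is a
constant. This contradicts $y\notin C_0x$.

Comparing Hilbert series gives $C_1=C_0x\oplus C_0y$. Hence $\det(x,y)$ divides
both determinants in (\ref{coprime}), and so it is a nonzero constant. This is
impossible, because equivariant maps $\mathfrak m_i\to V_1$ vanish at the
origin.
\end{proof}

\begin{example}
In type $A_4$, write $x_{ab}$ for the entries of an upper unitriangular
$5\times5$ matrix. Then $\ov{Z_4}$ is generated by the six entries $x_{ab}$
with $a<b\leq4$ and the three minors $p_{ab}=x_{a4}x_{b5}-x_{b4}x_{a5}$ with
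$a<b\leq3$. They satisfy the single relation
\[
    x_{14}p_{23}-x_{24}p_{13}+x_{34}p_{12}=0.
\]
The dimension is $8=9+9-10$, in agreement with Theorem \ref{main 2}(4).
\end{example}

\subsection{Type \texorpdfstring{$G_2$}{G2}}

\begin{theorem}\label{G2}
In type $G_2$, with $\alpha_i$ short, $Z_i$ is not PBW.
\end{theorem}

\begin{proof}
Let $\gamma$ be the long simple root, and put $s=e^{\alpha_i}$ and
$t=e^\gamma$. By Section \ref{section, covariants}, the $Q$-graded Hilbert
series of $Z_i$ is
\[
    \frac{1-s^6t^6}{(1-t)(1-s^2t^2)(1-s^3t^3)(1-s^6t^4)(1-s^3t^2)}.
\]
An integral power series with constant term $1$ has a unique expression
$\prod_{\mu\neq0}(1-e^\mu)^{-n_\mu}$ with $n_\mu\in\ZZ$. For a PBW algebra,
$n_\mu$ is the number of generators of degree $\mu$. Here, however,
$n_{6\alpha_i+6\gamma}=-1$.
\end{proof}

\subsection{Proofs of Theorem \ref{main 1} and Corollary \ref{main cor}}

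For $J\subseteq\I$, let $W_J$ be the corresponding parabolic subgroup. Write
$w=w_Ju$, where $w_J\in W_J$ and $u$ is the shortest element of $W_Jw$.

\begin{lemma}\label{parabolic}
If $\U(w,w')$ is PBW, or weakly PBW, then so is $\U(w_J,w'_J)$.
\end{lemma}

\begin{proof}
Let $Q_J$ be the span of the $\alpha_j$ with $j\in J$, and let $\U_J^+$ be the
sum of the homogeneous components of $\U^+$ with degree in $Q_J$. A nonzero
product of homogeneous elements lies in $\U^+_J$ if and only if every factor
does. For a reduced word of $w$ that begins with one of $w_J$, we have
$\beta_k\in Q_J$ exactly when $k\leq\ell(w_J)$. Hence
$\U(w)\cap\U_J^+=\U(w_J)$, and
\[
    \U(w,w')\cap\U^+_J=\U(w_J,w'_J).
\]
If $P$ is as in Definition \ref{def, PBW}, then the basis monomials in
$P\cap\U^+_J$ form a basis of this intersection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1}]
Theorem \ref{small} covers types $A_1$, $A_2$, $A_3$, and $B_2$, and Theorem
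\ref{G2} covers type $G_2$. Every other connected Dynkin diagram of finite type
has a subdiagram $J$ of type $A_4$, $B_3$, $C_3$, or $D_4$. For $w,w'\in W_J$,
the algebra $\U(w,w')$ is the bi-Schubert algebra of that subdiagram. By
Theorem \ref{obstruction}, one of these is not weakly PBW.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main cor}]
The Dynkin diagram contains one of type $A_{n-1}$. So it contains
$r=\lfloor n/5\rfloor$ subdiagrams $J_1,\dots,J_r$ of type $A_4$ that are
pairwise disjoint and nonadjacent. Let $J$ be their union. If $(w,w')$ is
uniformly distributed in $W\times W$, then $(w_J,w'_J)$ is uniformly
distributed in $W_J\times W_J$. Thus the pairs $(w_{J_k},w'_{J_k})$ are
independent, and each is uniform among $120^2$ possibilities. By Theorem
\ref{obstruction}, at least one of these possibilities gives an algebra that is
not weakly PBW. The bound now follows from Lemma \ref{parabolic}.
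\end{proof}

\end{document}
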